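\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dv}{\mathrm d}
\newcommand{\K}{\mathsf K}
\newcommand{\p}{\mathcal P}
\newcommand{\h}{\mathcal H}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\m}{\mathbf m}

\begin{document}

\title{Asymptotic positivity for sums of invariant ensembles at every Dyson index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sum of two invariant random matrices can be defined for every Dyson index $\beta>0$ by convolving the distributions of their diagonal entries. It is conjectured that the result is the distribution of a random spectrum. We prove an asymptotic form of this conjecture for every $\beta>0$, in the Hermitian and in the Hankel class. If two spectra are drawn from the Gaussian ensemble and then frozen, the law of their sum is approximated, uniformly over all events, by an explicit probability measure. The approximation holds in total variation after a smoothing below the level spacing, and without smoothing for Hermitian ensembles with $\beta>4$. The proof rests on a sharp variance inequality that holds in every dimension, for all reflection groups and all nonnegative multiplicities. The conjecture for arbitrary spectra in a fixed dimension is not settled here.
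\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A product of two characteristic functions on $\R^N$ is again a characteristic function. The reason is that the two random vectors can be placed on one probability space and added.

The same reason applies to the spectra of invariant random matrices. Let $A$ and $B$ be independent real symmetric, complex Hermitian or quaternion self-dual matrices ($\beta=1,2,4$) with fixed spectra $a,b$ and Haar distributed eigenvectors. The law $\mu$ of the spectrum of $A+B$ is a probability measure, and it is determined by
\begin{equation}\label{1.1}
J(a,i\xi)\,J(b,i\xi)=\int J(c,i\xi)\,\mu(\dv c).
\end{equation}
Here $J(a,i\xi)$ is the multivariate Bessel function, that is, the characteristic function of the diagonal entries of $A$. Equation~\eqref{1.1} says that diagonal entries add. For $\beta=2$, the derivative principle recovers $\mu$ from the law of the diagonal by a differential operator. Kieburg and Zhang~\cite{KZ} extended this principle to further matrix spaces, among them the Hankel class of rectangular and antisymmetric matrices. They also pointed out that it changes its nature for real symmetric matrices.

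The Bessel function exists for all $\beta>0$, and it is always the characteristic function of a probability measure~\cite{Ro99}. Thus the law of the diagonal of a sum makes sense for all $\beta$, and~\eqref{1.1} defines the moments of $\mu$. This operation is known as $\beta$-addition~\cite{GM,BCG}; see~\cite{Xu} for its rectangular version. For general $\beta$ there are no matrices to add, and one has to ask:
\begin{center}
\it When the law of the diagonal of a sum is converted back into a law of the spectrum,\\ is the result a probability measure?
\end{center}

A positive answer has been conjectured in Dunkl theory~\cite{Ro03b,Ro07} and in random matrix theory~\cite{GM,BCG}. It is a continuous relative of Stanley's conjecture on products of Jack polynomials~\cite{St}. R\"osler proved positivity for radial test functions~\cite{Ro03b}, and for the Hankel class when $\beta=1,2,4$ and the rectangularity is real and large~\cite{Ro07}. Gorin and Marcus identified the limit $\beta\to\infty$~\cite{GM}. Recently, Mergny~\cite{Me} proved that the limiting mean density is positive when $N\to\infty$ and $N\beta$ converges.

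We keep $\beta>0$ fixed and study the joint law of all eigenvalues as $N\to\infty$. For the Hermitian class the result is as follows. The explicit form, which includes the Hankel class, is Theorem~\ref{t4}.

\begin{theorem}[Asymptotic positivity]\label{t1}
Let $\beta>0$ and $0<s<1$. Let $a,b$ be independent spectra from the traceless Gaussian $\beta$-ensemble of size $N$, and let $\mu_{a,b}$ be the $\beta$-sum of $\sqrt s\,a$ and $\sqrt{1-s}\,b$ in the sense of Definition~\ref{d1} and Theorem~\ref{t3}. There are probability measures $\hat\mu_{a,b}$ such that
\begin{equation}
\lim_{N\to\infty}\ \sup_{S}\ \E\,\big|\mu_{a,b}(S)-\hat\mu_{a,b}(S)\big|=0,
\end{equation}
where $S$ runs over all Borel sets of spectra. If $\beta>4$, then for large $N$ and almost all $a,b$ the law $\mu_{a,b}$ is a finite signed measure, and $\E\|\mu_{a,b}-\hat\mu_{a,b}\|_{\mathrm{TV}}\to0$.
\end{theorem}

The average of $\mu_{a,b}$ over $a$ and $b$ is the Gaussian ensemble, which is of course positive. The theorem is about fixed $a$ and $b$, and the event $S$ may depend on $N$ and on arbitrarily fine details of the spectrum. The measure $\hat\mu_{a,b}$ is the Gaussian ensemble reweighted by a Gaussian function of its linear statistics. Hence, in the sense of the theorem, the sum remembers its summands only through their linear statistics.

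The difficulty is to control test functions of high degree. For matrices one starts from Jensen's inequality, but that inequality presupposes the positivity we want to prove. We replace it by an algebraic argument with Dunkl operators. It shows that $\beta$-addition is a contraction between Gaussian $L^2$-spaces, gives the sharp constant on functions of mean zero, and shows that high degrees are strongly damped (Theorem~\ref{t3}). At multiplicity zero, the contraction property is the classical upper bound for the Bombieri norm of a product of polynomials, cf.~\cite{BBEM}. The sharp constant is an analogue of the maximal correlation of partial sums computed in~\cite{DKS}. For low degrees we use the central limit theorem for linear statistics~\cite{Jo,DE}. The correlations that appear there are familiar from matrix Brownian motion~\cite{CD}.

We stress that these results fall short of the conjecture. They concern spectra that are typical for the Gaussian ensemble, and they leave room for a negative part that vanishes as $N\to\infty$.

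Section~\ref{s2} introduces the ensembles and the addition operator. The inequalities in fixed dimension are proved in section~\ref{s3}, and asymptotic positivity in section~\ref{s4}. Section~\ref{s5} contains concluding remarks, and Appendix~\ref{aa} proves two standard lemmas in the form we need.

\section{Preliminaries}\label{s2}

\subsection{Invariant ensembles}\label{s2.1}

Let $R$ be a reduced root system that spans a Euclidean space $V$. We denote its positive roots by $R_+$, its reflections by $\sigma_\alpha$ and its reflection group by $W$. Given a $W$-invariant multiplicity $k\colon R\to[0,\infty)$, the Gaussian ensemble is the probability measure
\begin{equation}
\gamma(\dv x)\propto e^{-|x|^2/2}\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha}\,\dv x
\end{equation}
on $V$. Spectra are $W$-orbits, so test functions and events are taken $W$-invariant. Section~\ref{s3} holds in this generality. Section~\ref{s4} concerns the following two families, whose parameters stay fixed as $N\to\infty$.

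\begin{enumerate}
\item The \emph{Hermitian class} has $V=\{x\in\R^N:\sum_i x_i=0\}$, $W=\mathrm S_N$ and the weight $\prod_{i<j}|x_i-x_j|^\beta$. Traces simply add, so nothing is lost by removing them. We put
\[
d_l=l+1\quad(1\le l\le N-1),\qquad \kappa=\beta/2.
\]
\item The \emph{Hankel class} has $V=\R^N$, the group $W$ of signed permutations, and the weight $\prod_{i<j}|x_i^2-x_j^2|^\beta\prod_i|x_i|^{\beta'}$ with $\beta,\beta'>0$. The singular values of $N\times(N+\nu)$ matrices correspond to $\beta'=\beta(\nu+1)-1$. For $\beta=2$ this is the class $M_\nu$ of~\cite{KZ}, continued to real $\nu>-1/2$. We put
\[
d_l=2l\quad(1\le l\le N),\qquad \kappa=\min(\beta,\beta').
\]
\end{enumerate}
In both classes the power sums $g_l=\sum_ix_i^{d_l}$ freely generate the invariant polynomials.

\subsection{Dunkl operators and Bessel functions}\label{s2.2}

The following facts can be found in~\cite{Du,Ro03}. In orthonormal coordinates $x_i$ of $V$, the Dunkl operators
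\begin{equation}
T_i=\partial_{x_i}+\sum_{\alpha\in R_+}k_\alpha\,\alpha_i\,\frac{1-\sigma_\alpha}{\langle\alpha,x\rangle}
\end{equation}
commute, and they transform under $W$ like the coordinates. We write $\Delta_k=\sum_iT_i^2$. Let $\p_n$ be the real homogeneous polynomials of degree $n$, let $\p_n^W$ be the invariant ones, and let $\Pi$ be the average over $W$.

The \emph{Fischer product} $[p,q]=(p(T)q)(0)$ is a $W$-invariant inner product on polynomials. The spaces $\p_n$ are mutually orthogonal, and $T_i$ is the adjoint of multiplication by $x_i$. We denote its norm by $\|\cdot\|_F$, also on tensor products. It is related to the Gaussian ensemble by
\begin{equation}\label{2.3}
[p,q]=\int (e^{-\Delta_k/2}p)(e^{-\Delta_k/2}q)\,\dv\gamma .
\end{equation}
The space $L^2(\gamma)^W$ is the orthogonal sum of the spaces $\h_n=e^{-\Delta_k/2}\p_n^W$, and $\h_n$ is the orthogonal complement of the invariants of degree less than $n$ in those of degree at most $n$.

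The Bessel function is $J(x,\xi)=\sum_nJ_n(x,\xi)$, where $J_n$ is the reproducing kernel of $\p_n^W$. It satisfies $\Delta_kJ(\cdot,i\xi)=-|\xi|^2J(\cdot,i\xi)$ and $|J(x,i\xi)|\le1$, as well as $|J_n(x,\xi)|\le(|x||\xi|)^n/n!$.

The definition of $T_i$ gives
\begin{equation}\label{2.4}
\sum_ix_iT_i=n+\Omega\quad\text{on }\p_n,\qquad \Omega=\sum_{\alpha\in R_+}k_\alpha(1-\sigma_\alpha).
\end{equation}
The element $\Omega$ is central in the group algebra, nonnegative, and zero on invariants. We call $M\ge0$ a \emph{gap} if $\Omega\ge M$ on every nontrivial irreducible representation of $W$. The value $M=0$ is always allowed.

\begin{lemma}\label{l.gap}
In the Hermitian and the Hankel class with $N\ge2$, the number $M=\kappa(N-1)$ is a gap.
\end{lemma}

The proof is in Appendix~\ref{aa}.

\subsection{The addition operator}\label{s2.3}

Fix $s\in(0,1)$. For $f\in\p_n^W$ and $0\le j\le n$, define $u_j=u_j(f)\in\p_j\otimes\p_{n-j}$ by
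\begin{equation}\label{2.5}
[u_j,\phi\otimes\psi]=[f,\phi\psi]\qquad\text{for all }\phi\in\p_j,\ \psi\in\p_{n-j},
\end{equation}
and put $u_j^\circ=(\Pi\otimes\Pi)u_j$. We regard these tensors as polynomials in $(a,b)\in V\times V$.

\begin{definition}[Addition operator]\label{d1}
The operator $\K$ is the linear map on invariant polynomials given by
\begin{equation}\label{2.6}
\K f(a,b)=\sum_{j=0}^ns^{j/2}(1-s)^{(n-j)/2}\,u_j^\circ(a,b),\qquad f\in\p_n^W.
\end{equation}
We also write $\mu_{a,b}(f)=\K f(a,b)$.
\end{definition}

The reproducing property yields
\begin{equation}\label{2.7}
\K J_n(\cdot,\xi)\,(a,b)=\sum_{j=0}^nJ_j(\sqrt s\,a,\xi)\,J_{n-j}(\sqrt{1-s}\,b,\xi).
\end{equation}
This is the homogeneous part of degree $n$ of~\eqref{1.1} for the spectra $\sqrt s\,a$ and $\sqrt{1-s}\,b$. As the functions $J_n(\cdot,\xi)$ span $\p_n^W$, the numbers $\mu_{a,b}(f)$ are precisely the moments prescribed by $\beta$-addition. In the matrix cases, $\K f$ is the conditional expectation of $f(\sqrt s\,A+\sqrt{1-s}\,B)$ given the spectra of $A$ and $B$.

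\begin{lemma}\label{l.int}
The operator $\K$ maps $\h_n$ into $\bigoplus_{j}\h_j\otimes\h_{n-j}$. Its norm $\varsigma_n$ on $\h_n$, taken from $L^2(\gamma)$ to $L^2(\gamma\otimes\gamma)$, equals its Fischer norm on $\p_n^W$. More precisely,
\begin{equation}\label{2.8}
\K\,e^{-\Delta_k/2}=(e^{-\Delta_k/2}\otimes e^{-\Delta_k/2})\,\K .
\end{equation}
\end{lemma}

\begin{proof}
The adjoint of $\Delta_k$ is multiplication by $|x|^2$. Hence~\eqref{2.5} gives
\[
(\Delta_k\otimes1)u_{j+2}(f)=u_j(\Delta_kf)=(1\otimes\Delta_k)u_j(f),\qquad 0\le j\le n-2.
\]
Since $\Delta_k$ commutes with $\Pi$ and $s+(1-s)=1$, we obtain $(\Delta_k\otimes1+1\otimes\Delta_k)\K=\K\Delta_k$. This implies~\eqref{2.8}, and the other claims follow from~\eqref{2.3}.
\end{proof}

\section{Inequalities in every dimension}\label{s3}

In this section the root system and the multiplicity are arbitrary. The idea is to pass from $u_j$ to $u_{j+1}$ by moving one degree from the second tensor factor to the first. A step taken from a nontrivial representation of $W$ loses norm. Since $V$ has no invariant vector, the trivial representation cannot be used in two consecutive steps.

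\begin{proposition}[Products of invariant polynomials]\label{p3}
Let $M$ be a gap, $n\ge2$ and $f\in\p_n^W$ with $\|f\|_F=1$. Put $y_j=\|u_j^\circ\|_F^2/\binom nj$. Then
\begin{equation}\label{3.1}
y_j+y_{j+1}\le1,\qquad 0\le j\le n-1.
\end{equation}
Moreover, if $0<\delta\le1/4$ and $\ell=\lfloor\delta n\rfloor$, then
\begin{equation}\label{3.2}
y_j\le\Big(1+\frac{\ell}{M+2}\Big)^{-(1/2-\delta)M},\qquad \ell\le j\le n-\ell .
\end{equation}
\end{proposition}

\begin{proof}
As $f$ is invariant, $u_j$ is invariant under the diagonal action of $W$. Therefore
\begin{equation}\label{3.3}
(\Omega\otimes1)u_j=(1\otimes\Omega)u_j,\qquad(\Pi\otimes1)u_j=(1\otimes\Pi)u_j=u_j^\circ .
\end{equation}
For $0\le j\le n-1$ we have
\begin{equation}
v_{j,i}:=(1\otimes T_i)u_j=(T_i\otimes1)u_{j+1},
\end{equation}
because both sides have the Fischer product $[f,x_i\phi\psi]$ with $\phi\otimes\psi$. Let $F_j=\sum_i\|v_{j,i}\|_F^2$. By~\eqref{2.4} and~\eqref{3.3}, the two expressions for $v_{j,i}$ give
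\begin{equation}\label{3.5}
F_j=[u_j,(n-j+\Omega)u_j]=[u_{j+1},(j+1+\Omega)u_{j+1}],
\end{equation}
where $\Omega$ acts on the first factor. We normalise these numbers as
\[
G_j=\frac{F_j}{n\binom{n-1}j}.
\]
Since $u_0=1\otimes f$, we have $G_0=y_0=1$. Exchanging the two tensor factors shows that $y_{n-j}=y_j$ and $G_{n-1-j}=G_j$.

We first compare the invariant parts of $u_j$ and $u_{j+1}$. From~\eqref{3.3},
\[
(\Pi\otimes1)v_{j,i}=(1\otimes T_i)u_j^\circ,\qquad(1\otimes\Pi)v_{j,i}=(T_i\otimes1)u_{j+1}^\circ .
\]
The roots span $V$, so $V$ has no invariant vector and $\Pi T_i\Pi=0$. Thus $(\Pi\otimes\Pi)v_{j,i}=0$, and the two projections of $v_{j,i}$ displayed above are orthogonal. Summing their squared norms over $i$ and using~\eqref{2.4}, we find
\[
(n-j)\|u_j^\circ\|_F^2+(j+1)\|u_{j+1}^\circ\|_F^2\le F_j .
\]
Because $(n-j)\binom nj=(j+1)\binom n{j+1}=n\binom{n-1}j$, this reads
\begin{equation}\label{3.6}
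y_j+y_{j+1}\le G_j,\qquad0\le j\le n-1.
\end{equation}

Next we treat the remainder $u_j'=u_j-u_j^\circ$, on which $\Omega\ge M$. For $1\le j\le n/2$, equation~\eqref{3.5} gives
\[
F_j-(n-j)\|u_j^\circ\|_F^2=[u_j',(n-j+\Omega)u_j'],\qquad
F_{j-1}-j\|u_j^\circ\|_F^2=[u_j',(j+\Omega)u_j'].
\]
The ratio $(n-j+\omega)/(j+\omega)$ is nonincreasing in $\omega\ge0$. Hence
\begin{equation}\label{3.7}
G_j-y_j\le\rho_j\,(G_{j-1}-y_j),\qquad
\rho_j=\frac{j}{j+M}\cdot\frac{n-j+M}{n-j},\qquad 1\le j\le n/2 .
\end{equation}
The numbers $\rho_j$ are nondecreasing in $j$, and
\begin{equation}\label{3.8}
1-\rho_j=\frac{M(n-2j)}{(j+M)(n-j)}\ge0 .
\end{equation}
As $G_{j-1}-y_j\ge0$ by~\eqref{3.6}, we get $G_j\le G_{j-1}$ for $j\le n/2$. By symmetry $G_j\le1$ for all $j$, and~\eqref{3.1} follows from~\eqref{3.6}.

For the decay we combine two steps. Let $2\le j\le n/2$. Inserting $y_j\le G_{j-1}-y_{j-1}$ into~\eqref{3.7} gives
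\[
G_j\le G_{j-1}-(1-\rho_j)y_{j-1}.
\]
We bound $G_{j-1}$ by~\eqref{3.7} and then use $y_{j-1}\le G_{j-2}$. The result is
\begin{equation}\label{3.9}
G_j\le\rho_{j-1}G_{j-2}+(\rho_j-\rho_{j-1})y_{j-1}\le\rho_jG_{j-2}.
\end{equation}
Also $y_1=0$ by~\eqref{3.6} with $j=0$, so that $G_1\le\rho_1$. Therefore $G_\ell\le\rho_\ell\rho_{\ell-2}\cdots$, where the product ends with $\rho_1$ or $\rho_2$. For $i\le\delta n$, equation~\eqref{3.8} implies $\rho_i\le\exp(-(1-2\delta)M/(i+M))$. Furthermore,
\[
\sum_{\substack{1\le i\le\ell\\ i\equiv\ell\ (\mathrm{mod}\ 2)}}\frac1{i+M}\ge\frac12\sum_{i=2}^{\ell+1}\frac1{i+M}\ge\frac12\log\Big(1+\frac\ell{M+2}\Big).
\]
Thus $G_\ell$ is bounded by the right hand side of~\eqref{3.2}. For $\ell\le j\le n/2$ we have $y_j\le G_j\le G_\ell$, and the remaining $j$ follow by symmetry.
\end{proof}

\begin{theorem}[Contraction and damping]\label{t3}
For every root system spanning $V$ and every multiplicity $k\ge0$, the operator $\K$ extends uniquely to a contraction from $L^2(\gamma)^W$ to $L^2(\gamma\otimes\gamma)$. It has the following properties.
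\begin{enumerate}
\item It satisfies the product formula $\K J(\cdot,i\xi)\,(a,b)=J(\sqrt s\,a,i\xi)J(\sqrt{1-s}\,b,i\xi)$.
\item It preserves the mean, and
\begin{equation}\label{3.10}
\Var_{\gamma\otimes\gamma}(\K f)\le\big(s^2+(1-s)^2\big)\Var_\gamma(f),
\end{equation}
with equality for $f(x)=|x|^2$.
\item Let $M$ be a gap, $s_*=\min(s,1-s)$ and $0<\delta\le s_*/2$. Then
\begin{equation}\label{3.11}
\varsigma_n^2\le2e^{-s_*n/8}+\Big(1+\frac{\lfloor\delta n\rfloor}{M+2}\Big)^{-(1/2-\delta)M}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\K1=1$ and $\p_1^W=0$. Let $n\ge2$ and $f\in\p_n^W$ with $\|f\|_F=1$. By~\eqref{2.6},
\begin{equation}\label{3.12}
\|\K f\|_F^2=\sum_{j=0}^n\binom njs^j(1-s)^{n-j}y_j .
\end{equation}
Splitting off two of the $n$ Bernoulli trials writes this as a convex combination of the numbers
\[
(1-s)^2y_j+2s(1-s)y_{j+1}+s^2y_{j+2},\qquad0\le j\le n-2.
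\]
By~\eqref{3.1}, both $y_j$ and $y_{j+2}$ are at most $1-y_{j+1}$. Since $2s(1-s)\le s^2+(1-s)^2$, each of these numbers is at most $s^2+(1-s)^2$. So $\varsigma_n^2\le s^2+(1-s)^2$ for all $n\ge2$. The images of the spaces $\h_n$ are mutually orthogonal by Lemma~\ref{l.int}. This proves the existence of the extension and~\eqref{3.10}. The case of equality follows from $\K|x|^2=s|a|^2+(1-s)|b|^2$.

The series $\sum_nJ_n(\cdot,i\xi)$ converges in $L^2(\gamma)$ by the bound in section~\ref{s2.2}, so the product formula follows from~\eqref{2.7}.

Finally, Chernoff's bound shows that the terms of~\eqref{3.12} with $\min(j,n-j)<s_*n/2$ have total binomial weight at most $2e^{-s_*n/8}$. We bound $y_j$ by $1$ in these terms and by~\eqref{3.2} in all others. This gives~\eqref{3.11}.
\end{proof}

From now on $\mu_{a,b}(f)=\K f(a,b)$ is defined for every $f\in L^2(\gamma)^W$ and almost all $a,b$, and we write $\mu_{a,b}(S)$ if $f$ is the indicator function of $S$.

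If the conjecture holds, every conditional variance $\mu_{a,b}(f^2)-\mu_{a,b}(f)^2$ is nonnegative. Inequality~\eqref{3.10} proves this on average, with the best possible margin.

\begin{corollary}
For every real invariant polynomial $f$, and independent $a,b$ with law $\gamma$,
\begin{equation}
\E\big[\mu_{a,b}(f^2)-\mu_{a,b}(f)^2\big]\ge2s(1-s)\Var_\gamma(f).
\end{equation}
\end{corollary}

\begin{proof}
As $\K$ preserves the mean, the left hand side equals $\Var_\gamma(f)-\Var_{\gamma\otimes\gamma}(\K f)$.
\end{proof}

\section{Asymptotic positivity}\label{s4}

We now work in the Hermitian or the Hankel class, with the gap $M=\kappa(N-1)$. The symbol $\E$ is the expectation over independent $a,b$ with law $\gamma$.

\subsection{The approximating probability measures}\label{s4.1}

Apply the Gram--Schmidt procedure in $L^2(\gamma)$ to $1,g_1,g_2,\ldots$, and call the resulting orthonormal functions $1,X_1,X_2,\ldots$. Each $X_l$ is a centred linear statistic of degree $d_l$. The following form of the central limit theorem~\cite{Jo,DE} is proved in Appendix~\ref{aa}.

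\begin{lemma}\label{l.clt}
For each $L$, the vector $(X_1,\ldots,X_L)$ converges under $\gamma$ to a standard Gaussian vector as $N\to\infty$, both in law and with all mixed moments.
\end{lemma}

Put
\[
r_l=s^{d_l/2},\qquad r_l'=(1-s)^{d_l/2},\qquad\tau_l^2=1-r_l^2-r_l'^2 .
\]
Since $d_l\ge2$, we have $0<\tau_l<1$. For $\xi,\eta,\zeta\in\R^L$ let
\begin{equation}
\Phi_L(\xi,\eta,\zeta)=\prod_{l=1}^L\frac1{\tau_l}\exp\Big(\frac{\zeta_l^2}2-\frac{(\zeta_l-r_l\xi_l-r_l'\eta_l)^2}{2\tau_l^2}\Big).
\end{equation}
This is the density, relative to the standard Gaussian law in $\zeta$, of independent normal variables with means $r_l\xi_l+r_l'\eta_l$ and variances $\tau_l^2$. For fixed $\xi$ and $\eta$ it is bounded in $\zeta$. We can therefore define the probability measure
\begin{equation}\label{4.2}
\hat\mu^L_{a,b}(\dv c)=\frac{\Phi_L(X(a),X(b),X(c))\,\gamma(\dv c)}{\int\Phi_L(X(a),X(b),X(c'))\,\gamma(\dv c')}.
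\end{equation}

For the statement in total variation we allow a small smoothing. Given $0\le\varepsilon<1$, let $\K^\varepsilon$ be the operator that equals $(1-\varepsilon)^{n/2}\K$ on $\h_n$. The expansion $e^{|\xi|^2/2}J(\cdot,i\xi)=\sum_ne^{-\Delta_k/2}J_n(\cdot,i\xi)$ shows that
\begin{equation}
\K^\varepsilon J(\cdot,i\xi)\,(a,b)=e^{-\varepsilon|\xi|^2/2}J\big(\sqrt{(1-\varepsilon)s}\,a,i\xi\big)J\big(\sqrt{(1-\varepsilon)(1-s)}\,b,i\xi\big).
\end{equation}
In matrix language, the sum $C$ is replaced by $\sqrt{1-\varepsilon}\,C+\sqrt\varepsilon\,G$ with an independent Gaussian matrix $G$. The level spacing of $\gamma$ is of order $N^{-1/2}$ in the bulk, so the noise is smaller than the spacing when $\varepsilon\ll1/N$. If $\K^\varepsilon$ is a Hilbert--Schmidt operator, we denote its kernel by $K^\varepsilon(a,b,c)$. Then
\[
\mu^\varepsilon_{a,b}(\dv c)=K^\varepsilon(a,b,c)\,\gamma(\dv c)
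\]
is a finite signed measure of total mass one for almost all $a,b$.

\begin{theorem}[Asymptotic positivity in the Hermitian and Hankel classes]\label{t4}
Fix $\beta>0$ and $0<s<1$, and in the Hankel class also $\beta'>0$.
\begin{enumerate}
\item With the supremum taken over invariant measurable functions,
\begin{equation}\label{4.4}
\lim_{L\to\infty}\limsup_{N\to\infty}\ \sup_{|f|\le1}\ \E\,\big|\mu_{a,b}(f)-\hat\mu^L_{a,b}(f)\big|=0 .
\end{equation}
\item Let $\varepsilon_N\to0$. Assume either that $\varepsilon_N\ge N^{-1-\vartheta}$ for some $0<\vartheta<\kappa/2$, or that $\kappa>2$, in which case $\varepsilon_N=0$ is allowed. Then $\K^{\varepsilon_N}$ is a Hilbert--Schmidt operator for large $N$, and
\begin{equation}\label{4.5}
\lim_{L\to\infty}\limsup_{N\to\infty}\ \E\,\big\|\mu^{\varepsilon_N}_{a,b}-\hat\mu^L_{a,b}\big\|_{\mathrm{TV}}=0 .
\end{equation}
In particular, the expected mass of the negative part of $\mu^{\varepsilon_N}_{a,b}$ tends to zero.
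\end{enumerate}
\end{theorem}

Theorem~\ref{t1} follows by letting $L=L_N$ tend to infinity sufficiently slowly, since $\kappa>2$ means $\beta>4$ in the Hermitian class. For the proof of Theorem~\ref{t4} we cut $\K$ at a degree $D$ and treat the two parts separately.

\subsection{Low degrees}\label{s4.2}

For a finitely supported multi-index $\m=(m_1,m_2,\ldots)$ we write $|\m|=\sum_ld_lm_l$ and $\m!=\prod_lm_l!$. Let $h_\m(\zeta)=\prod_lh_{m_l}(\zeta_l)$, where $h_m$ are the orthonormal Hermite polynomials of the standard Gaussian law. We define
\begin{equation}
Q_D(\xi,\eta,\zeta)=\sum_{|\m'|+|\m''|\le D}c(\m',\m'')\,h_{\m'}(\xi)\,h_{\m''}(\eta)\,h_{\m'+\m''}(\zeta)
\end{equation}
with the coefficients
\begin{equation}
c(\m',\m'')=s^{|\m'|/2}(1-s)^{|\m''|/2}\sqrt{\frac{(\m'+\m'')!}{\m'!\,\m''!}} .
\end{equation}

\begin{lemma}\label{l.low}
Fix $D$, and let $K_D(a,b,c)$ be the kernel of the operator that equals $\K$ on $\h_0\oplus\cdots\oplus\h_D$ and zero on its complement. Then
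\[
\lim_{N\to\infty}\big\|K_D-Q_D(X(a),X(b),X(c))\big\|_{L^2(\gamma^{\otimes3})}=0 .
\]
The same holds with $\K^{\varepsilon_N}$ in place of $\K$ whenever $\varepsilon_N\to0$.
\end{lemma}

\begin{proof}
The top homogeneous part $\hat g_l$ of $X_l$ is a nonzero multiple of $g_l$. Thus $h_\m(X)$ is an invariant polynomial of degree $|\m|$ with top part $\hat g^\m/\sqrt{\m!}$. For large $N$, the polynomials $h_\m(X)$ with $|\m|\le n$ form a basis of the invariants of degree at most $n$, for each $n\le D$. Their Gram matrix tends to the identity by Lemma~\ref{l.clt}.

The orthogonal projection of $h_\m(X)$ onto $\h_{|\m|}$ is
\[
H_\m=e^{-\Delta_k/2}\hat g^\m/\sqrt{\m!},
\]
because the two polynomials have the same top part. Their difference is the projection of $h_\m(X)$ onto the invariants of lower degree, so it tends to zero in $L^2(\gamma)$. Consequently the $H_\m$ are asymptotically orthonormal as well. By~\eqref{2.3} this means that
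\begin{equation}\label{4.8}
[\hat g^\m,\hat g^{\mathbf n}]\longrightarrow\m!\,\delta_{\m,\mathbf n}.
\end{equation}
On the other hand, equations~\eqref{2.5}, \eqref{2.6} and~\eqref{2.8} give the exact matrix elements
\[
\langle\K H_\m,H_{\m'}\otimes H_{\m''}\rangle=s^{|\m'|/2}(1-s)^{|\m''|/2}\,\frac{[\hat g^\m,\hat g^{\m'+\m''}]}{\sqrt{\m!\,\m'!\,\m''!}} .
\]
By~\eqref{4.8} they converge to $c(\m',\m'')\,\delta_{\m,\m'+\m''}$. The kernel $K_D$ lies in the span of the products $H_{\m'}\otimes H_{\m''}\otimes H_\m$ with $|\m|,|\m'|,|\m''|\le D$. These form an asymptotically orthonormal family of fixed size, which proves the first claim. The smoothing multiplies the matrix elements by $(1-\varepsilon_N)^{|\m|/2}\to1$.
\end{proof}

The polynomial $Q_D$ is not positive, but it is close to a positive density.

\begin{lemma}\label{l.mehler}
There are numbers $e_D\to0$ such that for all $L\ge D$,
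\[
\limsup_{N\to\infty}\ \E\,\big\|Q_D(X(a),X(b),X(\cdot))\,\gamma-\hat\mu^L_{a,b}\big\|_{\mathrm{TV}}\le e_D .
\]
\end{lemma}

\begin{proof}
If $\zeta$ is normal with mean $r\xi+r'\eta$ and variance $1-r^2-r'^2$, then $e^{t\zeta-t^2/2}$ has the expectation
\[
e^{tr\xi-t^2r^2/2}\,e^{tr'\eta-t^2r'^2/2}.
\]
This is a product of two generating functions of Hermite polynomials. It follows that $\Phi_L$ has the Hermite expansion defining $Q_D$, with the sum taken over all $\m',\m''$ supported in $\{1,\ldots,L\}$. Moreover,
\[
\sum_{\m',\m''}c(\m',\m'')^2=\prod_{l\ge1}\sum_{m\ge0}(r_l^2+r_l'^2)^m=\prod_{l\ge1}\tau_l^{-2}<\infty .
\]
Let $e_D^2$ be the part of this sum with $|\m'|+|\m''|>D$. Then $e_D\to0$. For $L\ge D$, the $L^2$-norm of $\Phi_L-Q_D$ under the standard Gaussian law on $\R^{3L}$ is at most $e_D$, and so is its $L^1$-norm.

Now put $Z_N(\xi,\eta)=\int\Phi_L(\xi,\eta,X(c))\,\gamma(\dv c)$ and
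\[
\Psi_N(\xi,\eta)=\int\Big|Q_D(\xi,\eta,X(c))-\frac{\Phi_L(\xi,\eta,X(c))}{Z_N(\xi,\eta)}\Big|\,\gamma(\dv c).
\]
We have to bound $\E\,\Psi_N(X(a),X(b))$. The function $\Phi_L$ is continuous, and it is bounded in $\zeta$ locally uniformly in $(\xi,\eta)$. By Lemma~\ref{l.clt}, $Z_N\to1$ locally uniformly, and $\Psi_N$ converges locally uniformly to the Gaussian mean of $|Q_D-\Phi_L|$ over $\zeta$. In addition,
\[
\Psi_N(\xi,\eta)\le1+\int|Q_D(\xi,\eta,X(c))|\,\gamma(\dv c),
\]
which is bounded by a polynomial in $(\xi,\eta)$ that does not depend on $N$. Another application of Lemma~\ref{l.clt} shows that $\E\,\Psi_N(X(a),X(b))$ converges to the Gaussian $L^1$-norm of $Q_D-\Phi_L$.
\end{proof}

\subsection{High degrees}\label{s4.3}

\begin{lemma}\label{l.high}
We have
\begin{equation}\label{4.9}
\lim_{D\to\infty}\limsup_{N\to\infty}\ \sup_{n>D}\varsigma_n=0 .
\end{equation}
Under either assumption of Theorem~\ref{t4}(2), we also have
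\begin{equation}\label{4.10}
\lim_{D\to\infty}\limsup_{N\to\infty}\ \sum_{n>D}(1-\varepsilon_N)^n\,\varsigma_n^2\,\dim\h_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\delta\le s_*/2$ and put $\lambda=(1/2-\delta)\kappa$. For~\eqref{4.10} we take $\delta$ so small that $\lambda>\vartheta$ under the first assumption, and $\lambda>1$ under the second. Let $b_n$ be the second term in~\eqref{3.11}. It is nonincreasing in $n$. For $n\ge1/\delta$ we have
\begin{equation}\label{4.11}
b_n\le\Big(1+\frac{c_1n}N\Big)^{-\lambda(N-1)}\le e^{-c_2\min(n,N)}.
\end{equation}
Here and below, $c_1,c_2,C$ are positive constants independent of $n$ and $N$. This proves~\eqref{4.9}.

In both classes, $\dim\h_n$ is at most the number $p_N(n)$ of partitions of $n$ into parts not exceeding $N$. We use the elementary bounds
\begin{equation}\label{4.12}
p_N(n)\le e^{3\sqrt n},\qquad p_N(n)\le\binom{n+N}N\le\Big(e\Big(1+\frac nN\Big)\Big)^N .
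\end{equation}
By the first of them, the term $2e^{-s_*n/8}$ in~\eqref{3.11} contributes the tail of a fixed convergent series. It remains to treat $b_n$, and we split the sum at $n_1=N^2/\log N$.

If $D$ and $N$ are large and $D<n\le n_1$, then $3\sqrt n\le\frac12c_2\min(n,N)$. These terms contribute at most
\[
\sum_{n>D}e^{-c_2n/2}+N^2e^{-c_2N/2}.
\]

Consider the terms with $n>n_1$ under the first assumption. Since $(1-\varepsilon)^i\le(1+i\varepsilon)^{-1}$,
\[
\sum_{n\ge0}(1-\varepsilon_N)^np_N(n)=\prod_{i=1}^N\frac1{1-(1-\varepsilon_N)^i}\le\prod_{i=1}^N\frac{2N^{1+\vartheta}}i\le(2eN^{\vartheta})^N .
\]
By~\eqref{4.11}, $b_n\le(c_1N/\log N)^{-\lambda(N-1)}$ for these $n$. The product of the two bounds tends to zero because $\lambda>\vartheta$.

Under the second assumption, \eqref{4.11} and~\eqref{4.12} give
\[
p_N(n)\,b_n\le C^N(n/N)^{\lambda-(\lambda-1)N},\qquad n>n_1 .
\]
As $\lambda>1$ and $n_1/N\to\infty$, the sum over $n>n_1$ is finite for large $N$ and tends to zero.
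\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Fix $D$ and $L\ge D$, and let $|f|\le1$. The images of the spaces $\h_n$ under $\K$ are mutually orthogonal. Hence
\[
\E\,\Big|\mu_{a,b}(f)-\int K_D(a,b,c)f(c)\,\gamma(\dv c)\Big|\le\sup_{n>D}\varsigma_n .
\]
By Lemmas~\ref{l.low} and~\ref{l.mehler},
\[
\limsup_{N\to\infty}\ \E\,\big\|K_D(a,b,\cdot)\gamma-\hat\mu^L_{a,b}\big\|_{\mathrm{TV}}\le e_D .
\]
Neither bound depends on $f$. We let $L\to\infty$ and then $D\to\infty$, and obtain~\eqref{4.4} from~\eqref{4.9}.

For the second part, the sum in~\eqref{4.10} bounds the squared Hilbert--Schmidt norm of $\K^{\varepsilon_N}$ on $\bigoplus_{n>D}\h_n$. Thus $\K^{\varepsilon_N}$ has a square integrable kernel for large $N$. The $L^2(\gamma^{\otimes3})$-distance of this kernel from its truncation at degree $D$ is at most the square root of that sum, and the same is true of the $L^1$-distance. Lemmas~\ref{l.low} and~\ref{l.mehler} apply to the truncation as before, and~\eqref{4.5} follows. Finally, the negative part of a signed measure has mass at most its distance from any positive measure.
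\end{proof}

\section{Concluding remarks}\label{s5}

We have shown that for every Dyson index the sum of two typical Gaussian spectra behaves, in large dimension, like a genuine random spectrum. Its law~\eqref{4.2} has the same form for all $\beta$ and in both additive classes. The parameters enter only through the ensemble $\gamma$, the degrees $d_l$ and the normalisation of the linear statistics. No matrix model and no positivity assumption were used. Their role was taken by the identity~\eqref{3.5} and the spectral gap of $\Omega$.

Two limitations should be kept in mind. First, for $\kappa\le2$ we obtain convergence in total variation only after smoothing. The estimate~\eqref{3.11} uses the smallest nonzero eigenvalue of $\Omega$ alone, and this does not outweigh the number of invariants of very high degree. Second, the Gaussian law of the summands is essential in section~\ref{s3}, because it turns the $L^2$-norm into the Fischer norm. The full conjecture asks for $\mu_{a,b}(f^2)\ge\mu_{a,b}(f)^2$ at every single pair $a,b$, and our argument gives this inequality only on average.

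\appendix

\section{Proofs of Lemmas~\ref{l.gap} and~\ref{l.clt}}\label{aa}

\begin{proof}[Proof of Lemma~\ref{l.gap}]
On every nontrivial irreducible representation of $\mathrm S_N$, the element $\sum_{i<j}(1-\sigma_{ij})$ acts by a scalar that is at least $N$. This is the spectral gap of random transpositions~\cite{DS}, and it settles the Hermitian class.

In the Hankel class, let $\epsilon_i$ be the sign change of $x_i$. Then
\[
\Omega=\frac\beta2\sum_{i<j}\big(2-\sigma_{ij}(1+\epsilon_i\epsilon_j)\big)+\frac{\beta'}2\sum_i(1-\epsilon_i),
\]
and each summand is nonnegative. In a nontrivial irreducible representation, choose a joint unit eigenvector $v$ of the $\epsilon_i$, and let $m$ be the number of its eigenvalues equal to $-1$. The scalar by which $\Omega$ acts is $\langle v,\Omega v\rangle$.

If $m=0$, the representation factors through $\mathrm S_N$, and the scalar is at least $\beta N$. If $0<m<N$, each of the $m(N-m)$ pairs with opposite signs contributes $\beta$, so the scalar is at least $\beta(N-1)$. If $m=N$, the second sum contributes $\beta'N$.
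\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.clt}]
Put $q_d=N^{-d/2}\sum_ix_i^d$, where $d$ is even in the Hankel class, and let $Y_d=q_d-\int q_d\,\dv\gamma$. All error terms below are meant in every $L^p(\gamma)$ with $p<\infty$. The law of large numbers for the Hermite and Laguerre $\beta$-ensembles~\cite{DE} states that $q_d/N=m_d+o(1)$. Here $m_d$ are the moments of a semicircle law $\varrho$, which in the Hankel class is the symmetrised law of the singular values. Removing the trace does not affect this statement.

On a Weyl chamber, $\gamma$ has a log-concave density relative to the standard Gaussian law. The Poincar\'e inequality, applied to powers of an invariant polynomial $F$, therefore gives $\|F-\int F\,\dv\gamma\|_p\le C_p\|\nabla F\|_p$ for $p\ge2$, with $C_p$ independent of $N$. Since $|\nabla q_d|^2\le d^2q_{2d-2}/N$, we obtain $Y_d=O(1)$.

On invariant functions, $\mathcal L=\Delta_k-\sum_ix_i\partial_{x_i}$ is a diffusion operator with invariant measure $\gamma$. A direct computation gives
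\[
\mathcal Lq_d=-d\,q_d+\frac{\chi d}N\sum_{i+j=d-2}q_iq_j+\frac{C_{d,N}}N\,q_{d-2},
\]
where $C_{d,N}$ is bounded in $N$. In the Hermitian class $\chi=\beta/2$. In the Hankel class $\chi=\beta$, and $i,j$ are even. As $\mathcal Lq_d$ has mean zero, it follows that
\[
\mathcal LY_d=-d\,Y_d+2\chi d\sum_{i+j=d-2}m_iY_j+o(1),\qquad\nabla Y_d\cdot\nabla Y_e=\Gamma_{de}+o(1).
\]
The matrix $\Gamma$ is the Gram matrix of the derivatives of the monomials $x^{d}$ in $L^2(\varrho)$, taken modulo constants in the Hermitian class. On the indices $d_1,\ldots,d_L$ it is positive definite.

Now use $\int\mathcal LF(Y_{d_1},\ldots,Y_{d_L})\,\dv\gamma=0$ for polynomials $F$. Every subsequential limit of the mixed moments solves the stationarity equations of an Ornstein--Uhlenbeck process on $\R^L$. Its diffusion matrix is $\Gamma$, and its drift matrix is triangular with diagonal entries $-d_l$. These equations determine the moments recursively in the weight $\sum_ld_lm_l$. They are solved by the invariant law of the process, which is a centred nondegenerate Gaussian law. Hence $(Y_{d_1},\ldots,Y_{d_L})$ converges to that law with all moments. The Gram--Schmidt coefficients depend continuously on an invertible covariance matrix, and the claim for $(X_1,\ldots,X_L)$ follows.
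\end{proof}

\end{document}
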